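\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\hat{\mathcal{A}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Cl}{Cl}

\title[Hopf bifurcations: shape and the finiteness obstruction]{Generalized Hopf bifurcations: the shape of the expelled attractors and compacta that are not spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37G35, 37B35; Secondary: 55P55, 57Q12}
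\keywords{Attractor, Generalized Hopf Bifurcation, Open Regular Neighbourhood, Topological Spine, Finiteness Obstruction}

\begin{document}

\begin{abstract}
In a generalized Hopf bifurcation an attractor $K$ turns into a repeller and sheds a family of attractors $A_\lambda$. Barge and S\'anchez-Gabites computed the cohomology of the $A_\lambda$ for discrete-time dynamics, proved that in an orientable $3$-manifold $K$ must be a topological spine, and asked whether this remains true in higher dimensions. We show that it fails in every manifold of dimension $n\geq 5$. What does hold, in all dimensions, is that $K$ and $A_\lambda$ have open regular neighbourhoods in the sense of Siebenmann. This determines the Borsuk shape of $A_\lambda$ with no hypothesis on $K$, and shows that it does not depend on the dynamics. It also follows that for $n\geq 6$ a single projective class decides whether a bifurcating compactum is a spine, and that orientability is not needed for $n=3$. The question remains open for $n=4$.
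\end{abstract}

\maketitle

\section{Introduction}

In the bifurcations of Poincar\'e--Andronov--Hopf and of Neimark--Sacker, a sink in the plane turns into a source and an attracting circle is born around it. Seibert and Florio \cite{SF} isolated the topological content of this phenomenon. Let $M$ be a topological $n$-manifold without boundary and let $f_\lambda:M\longrightarrow M$, $\lambda\in[0,1]$, be a continuous family of embeddings. A compactum $K\subseteq M$, invariant under every $f_\lambda$, \emph{undergoes a generalized Hopf bifurcation} if it is an attractor of $f_0$ and a repeller of $f_\lambda$ for all $\lambda>0$. For small $\lambda>0$ it is then surrounded by an \emph{expelled attractor} $A_\lambda$. We say that $K$ \emph{admits} a Hopf bifurcation if such a family exists.

The basic examples are the \emph{topological spines}. These are the compacta $K$ having a compact neighbourhood $P$ and a homeomorphism $P\setminus K\cong \fr(P)\times[0,+\infty)$ that sends each point $x$ of the frontier $\fr(P)$ to $(x,0)$. For continuous time there are no others: spines are exactly the attractors of injective semiflows, and also exactly the compacta that can bifurcate in a family of such semiflows. Moreover, the expelled attractors then have the shape of $\fr(P)$, for $P$ a small sublevel set of a Lyapunov function \cite[Proposition~6.3, Corollary~6.4, Theorem~7.2]{BSG}. We study how much of this survives in discrete time:
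\begin{enumerate}
\item Is the shape of $A_\lambda$ determined by the way $K$ lies in $M$?
\item Must a compactum that admits a Hopf bifurcation be a topological spine?
\end{enumerate}

Question (1) was studied by Sanjurjo \cite{Sa} for flows, and by Barge, Giraldo and Sanjurjo \cite{BGS} for fixed points of planar homeomorphisms. Barge and Sanjurjo \cite{BS} proved, for homeomorphisms, that $A_\lambda$ has the shape of $\partial N$ when $K$ is a spine of a compact manifold $N$ with the \emph{concentric rigidity property}. They verified that property for balls and in dimensions two and three. For a general $K$ only cohomological information was available. Barge and S\'anchez-Gabites \cite[Theorems~5.2 and~5.3]{BSG} showed, for $M$ smooth or triangulable, that $\check H^*(K)$ is finitely generated and that $\check H^*(A_\lambda)\cong H^*(\A\setminus K)$, where $\A$ is the completed basin of attraction of $K$. We prove that the inclusions
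\[
K\subseteq \A \qquad\text{and}\qquad A_\lambda\subseteq \A\setminus K
\]
are always shape equivalences, and that the answer to (1) is affirmative (Corollary~\ref{cor:shape}). In fact each of the larger spaces is an open regular neighbourhood of the smaller one (Theorem~\ref{thm:regular}).

Question (2) has an affirmative answer in surfaces and in orientable $3$-manifolds \cite[Corollary~6.5, Theorem~6.9]{BSG}, and was posed for orientable manifolds of any dimension in \cite[Question~6.10]{BSG}. Our main result is that the answer is negative: \emph{every manifold of dimension $n\geq 5$ contains a compactum that admits a Hopf bifurcation and is not a topological spine} (Theorem~\ref{thm:example}). Thus discrete time allows strictly more compacta to bifurcate than continuous time. We also identify the reason. A bifurcating compactum carries a finiteness obstruction $\sigma(K)$, and for $n\geq 6$ it is a spine if and only if $\sigma(K)=0$. For $n=3$ it is always a spine, whether or not $M$ is orientable (Theorem~\ref{thm:spines}). We have not been able to settle question (2) for $n=4$.

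The difficulty with discrete time is that a single homeomorphism supplies no homotopies, and an attractor need not have the shape of its basin (see \cite{SG}). We obtain the missing homotopies from the parameter: after a normalization, the isotopies $\lambda\longmapsto f_0^m\circ f_\lambda^{-m}$ compress a fixed neighbourhood of $K$ as much as we like, inside a compact set that does not depend on $m$. Section~\ref{sec:regular} collects what we need about open regular neighbourhoods. In Section~\ref{sec:shape} we apply it to bifurcations and answer question (1). Section~\ref{sec:obstruction} introduces $\sigma(K)$ and contains the positive results on question (2), and Section~\ref{sec:example} contains the counterexamples.

\section{Open regular neighbourhoods}\label{sec:regular}

In this section $E$ is a manifold without boundary and $X\subseteq E$ is compact. An \emph{isotopy} of $E$ is a continuous family of homeomorphisms $h_t$, $t\in[0,1]$, with $h_0={\rm id}$. It is \emph{compactly supported} in an open set $U$ if it is stationary outside a compact subset of $U$.

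\begin{definition}
Let $U$ be an open neighbourhood of $X$ and let $C\subseteq U$ be compact. We write $C\searrow X$ \emph{in} $U$ if for every neighbourhood $O$ of $X$ there is an isotopy $h_t$, compactly supported in $U\setminus X$, with $h_1(C)\subseteq O$. We call $E$ an \emph{open regular neighbourhood} of $X$ if every compact $C\subseteq E$ satisfies $C\searrow X$ in some relatively compact open set $U\subseteq E$.
\end{definition}

This notion is due to Siebenmann \cite{Si2} and was developed by Siebenmann, Guillou and H\"ahl \cite{SGH}. The next two results belong to their theory. We include the short proofs.

\begin{lemma}\label{lem:relative}
Let $E$ be an open regular neighbourhood of $X$, and suppose that $D\searrow X$ in a relatively compact open set $U$. For every compact $C\subseteq E$ there is an isotopy $\psi_t$, compactly supported in $E\setminus(D\cup X)$, with $\psi_1(C)\subseteq U$.
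\end{lemma}

\begin{proof}
Enlarge $C$ so that it contains $\overline U$. Choose an isotopy $a_t$ with $a_1(C)\subseteq U$ which is stationary outside a compact set $S\subseteq E\setminus X$. Then choose a homeomorphism $b$, compactly supported in $U\setminus X$, with $b(D)\subseteq E\setminus S$. Put $\psi_t=b^{-1}a_tb$. It is stationary outside $b^{-1}(S)$, which misses $D\cup X$. Since $b$ preserves both $C$ and $U$, we have $\psi_1(C)\subseteq U$.
\end{proof}

Recall that a manifold, with or without boundary, is \emph{finitely dominated} if and only if it can be deformed into one of its compact subsets.

\begin{proposition}\label{prop:deform}
Let $E$ be an open regular neighbourhood of $X$.
\begin{itemize}
\item[(i)] For every neighbourhood $O$ of $X$ there is a homotopy $d_t:E\longrightarrow E$ through injective maps, stationary near $X$, with $d_0={\rm id}$ and $d_1(E)\subseteq O$.
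\item[(ii)] $E$ is finitely dominated and the inclusion $X\subseteq E$ is a shape equivalence.
\item[(iii)] The inclusions define an isomorphism in pro-homotopy from the inverse system of deleted neighbourhoods $\{O\setminus X\}$ to the space $E\setminus X$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Exhaust $E$ by relatively compact open sets $X\subseteq U_0\subseteq U_1\subseteq\cdots$ such that $\overline{U}_{j-1}\searrow X$ in $U_j$. For $j\geq1$, Lemma~\ref{lem:relative} gives an isotopy $\psi^j_t$ that is stationary on $U_{j-1}$ and carries $\overline U_{j+1}$ into $U_j$. Let $\psi^0_t$ be stationary near $X$ and carry $\overline U_1$ into $O$. The infinite composition $d_t=\psi^0_t\psi^1_t\psi^2_t\cdots$ equals $\psi^0_t\cdots\psi^j_t$ on $U_j$. Hence it is well defined, continuous and injective, and $d_1(U_j)\subseteq O$ for every $j$.

(ii) Taking $O$ compact shows that $E$ is finitely dominated. For the second assertion we must check that the restriction $[E,R]\longrightarrow[X,R]$ is bijective for every ANR $R$ (see \cite{MS}). A map $X\longrightarrow R$ extends to some $O$, and composing the extension with $d_1$ extends it to $E$. If $v,w:E\longrightarrow R$ are homotopic on $X$, they are homotopic on some $O$, and then $v\simeq vd_1\simeq wd_1\simeq w$.

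(iii) Given $O$, take $d_t$ as in (i), stationary on a neighbourhood $O'\subseteq O$ of $X$. Being injective, $d_t$ maps $E\setminus X$ into itself. The map $d_1:E\setminus X\longrightarrow O\setminus X$ extends the inclusion of $O'\setminus X$, and as a self-map of $E\setminus X$ it is homotopic to the identity relative to $O'\setminus X$. By Morita's lemma \cite{MS} this proves (iii).
\end{proof}

For an attractor it suffices to imitate one step of the dynamics by an isotopy.

\begin{lemma}\label{lem:onepush}
Let $g$ be a homeomorphism of $E$ and $T$ a compact set with $g(T)\subseteq\Int T$, $\bigcup_{m\geq0}g^{-m}(T)=E$ and $\bigcap_{m\geq0}g^m(T)=X$. Suppose that some isotopy $\theta_t$, compactly supported in $E\setminus X$, satisfies $\theta_1(T)\subseteq g(T)$. Then $E$ is an open regular neighbourhood of $X$.
\end{lemma}

\begin{proof}
Choose $j\geq1$ such that $\theta_t$ is compactly supported in $\Int g^{-j}(T)\setminus X$. For $m\geq 0$ the conjugate $g^m\theta_tg^{-m}$ is compactly supported in the same open set, and carries $g^m(T)$ into $g^{m+1}(T)$. Composing finitely many of these shows that $T\searrow X$ in $\Int g^{-j}(T)$. Therefore $g^{-i}(T)\searrow X$ in $\Int g^{-i-j}(T)$ for all $i$, and every compact set lies in some $g^{-i}(T)$.
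\end{proof}

\section{The shape of the expelled attractors}\label{sec:shape}

We recall the setting from \cite[Sections~2 and~4]{BSG}. Suppose that $K$ undergoes a Hopf bifurcation for the family $f_\lambda$. That $K$ is an attractor of $f_0$ means that it has a \emph{trapping region}, that is, a compact neighbourhood $P$ with $f_0(P)\subseteq\Int P$ and $K=\bigcap_{m\geq0}f_0^m(P)$. Its basin is the open set $\mathcal A=\bigcup_{m\geq 0} f_0^{-m}(\Int P)$. The \emph{completed basin} $\A$ is the direct limit of the sequence $\mathcal A\longrightarrow\mathcal A\longrightarrow\cdots$ whose maps are all $f_0$. It is a manifold containing $\mathcal A$ as an open subset, $f_0$ extends to a homeomorphism $f$ of $\A$, and $\A=\bigcup_{m\geq0}f^{-m}(\Int P)$. If $f_0$ is a homeomorphism then $\A=\mathcal A$.

Fix $\lambda_0>0$ such that $f_\lambda(P)\subseteq\Int P$ for $0\leq\lambda\leq\lambda_0$, and put $K_\lambda=\bigcap_{m\geq0}f_\lambda^m(P)$. Let $0<\lambda\leq\lambda_0$. That $K$ is a repeller of $f_\lambda$ means that it has a compact neighbourhood $N$ with $N\subseteq f_\lambda(\Int N)$ and $K=\bigcap_{m\geq0}f_\lambda^{-m}(N)$. The basin of repulsion $\mathcal R_\lambda=\bigcup_{m\geq0}f_\lambda^m(\Int N)$ is open. It is contained in $K_\lambda$, because the backward orbit of each of its points eventually stays in $P$. The expelled attractor is $A_\lambda=K_\lambda\setminus\mathcal R_\lambda$. All these sets lie in $P$, and hence in $\A$.

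\begin{theorem}\label{thm:regular}
Suppose that $K$ undergoes a Hopf bifurcation in a topological manifold of any dimension. Then $\A$ is an open regular neighbourhood of $K$, and $\A\setminus K$ is an open regular neighbourhood of $A_\lambda$ for $0<\lambda\leq\lambda_0$.
\end{theorem}

The proof uses the isotopy extension theorem \cite[Corollary~1.2]{EK}.

\begin{theorem}[Edwards--Kirby]\label{thm:EK}
Let $C$ be a compact subset of a manifold $E$ without boundary. Let $e_t$, $t\in[0,1]$, be a continuous family of embeddings into $E$ of a neighbourhood of $C$, with $e_0$ the inclusion. Then there is a compactly supported isotopy of $E$ that agrees with $e_t$ on $C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\emph{Step 1: normalization.} As in \cite[Section~3]{BSG}, we first use Theorem~\ref{thm:EK} to pass from embeddings to homeomorphisms. For $0\leq\lambda\leq\lambda_0$ the maps $f_\lambda f_0^{-1}$ embed a fixed neighbourhood of $f_0(P)$ into $\Int P$. So there is an isotopy $k_\lambda$ of $\A$, parametrized by $[0,\lambda_0]$ and compactly supported in $\Int P$, with $k_\lambda f=f_\lambda$ on $P$. Put $g_\lambda=k_\lambda f$. These are homeomorphisms of $\A$ that agree with $f_\lambda$ on $P$, and $g_0=f$. If $x\notin\Int P$, then $g_\lambda^{-1}(x)=f^{-1}(x)$, and this point is again outside $\Int P$. Thus
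\begin{equation}\label{eq:outside}
g_\lambda^{-m}=f^{-m}\quad\text{on }\A\setminus\Int P,\qquad m\geq0 .
\end{equation}
In particular $g_\lambda^{-m}(P)=f^{-m}(P)$. From now on we fix $0<\lambda\leq\lambda_0$ and write $g=g_\lambda$. The set $K_\lambda$ is a compact neighbourhood of $K$ contained in $\Int P$, and $g(K_\lambda)=K_\lambda$.
\smallskip

\emph{Step 2: compressing towards $K$.} We claim that
\begin{equation}\label{eq:compress}
K_\lambda\searrow K\ \text{ in }\ \Int P .
\end{equation}
Given a neighbourhood $O$ of $K$, choose $m$ with $f^m(P)\subseteq O$ and consider the isotopy
\[
h_t=f^m\circ g_{t\lambda}^{-m},\qquad t\in[0,1].
\]
It preserves $K$, it is stationary outside $\Int P$ by \eqref{eq:outside}, and $h_1(K_\lambda)=f^m(K_\lambda)\subseteq O$. It remains to make it stationary near $K$. Apply Theorem~\ref{thm:EK} in the manifold $\Int P\setminus K$ to the compact set $\fr(K_\lambda)$. We obtain an isotopy $h'_t$ of $\A$, compactly supported in $\Int P\setminus K$, that agrees with $h_t$ on $\fr(K_\lambda)$. The isotopy $h_t^{-1}h_t'$ fixes $\fr(K_\lambda)$ pointwise, so the track of any other point misses $\fr(K_\lambda)$. Hence it preserves $K_\lambda$, and $h_1'(K_\lambda)=h_1(K_\lambda)\subseteq O$. This proves \eqref{eq:compress}.

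Conjugating by $f^{-i}$, which preserves $K$, gives $f^{-i}(K_\lambda)\searrow K$ in $\Int f^{-i}(P)$. Every compact subset of $\A$ lies in some $f^{-i}(K_\lambda)$, because $K_\lambda$ is a neighbourhood of $K$. So $\A$ is an open regular neighbourhood of $K$.
\smallskip

\emph{Step 3: pushing towards $A_\lambda$ from outside.} By Step 2 there is $j\geq 1$ such that $P\searrow K$ in $\Int g^{-j}(P)$. Put $Q=g^{-j-1}(P)$. Lemma~\ref{lem:relative} gives an isotopy $\psi_t$, compactly supported in $\A\setminus P$, with $\psi_1(Q)\subseteq g(Q)$.
\smallskip

\emph{Step 4: pushing towards $A_\lambda$ from inside.} Let $N$ be as in the definition of a repeller. Choose $m$ with $f^m(P)\subseteq\mathcal R_\lambda$. Since $f^m(K_\lambda)$ is a neighbourhood of $K$, there is $i$ such that $g(N)\subseteq g^if^m(K_\lambda)$. Conjugating \eqref{eq:compress} by $g^if^m$, and using that $g(\mathcal R_\lambda)=\mathcal R_\lambda$, we see that $g(N)\searrow K$ in $\mathcal R_\lambda$. So there is an isotopy $\eta_t$, compactly supported in $\mathcal R_\lambda\setminus K$, with $\eta_1(g(N))\subseteq\Int N$.
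\smallskip

\emph{Step 5: conclusion.} The compact set $T=Q\setminus\Int N$ satisfies
\[
g(T)\subseteq\Int T,\qquad \bigcup_{m\geq0}g^{-m}(T)=\A\setminus K,\qquad \bigcap_{m\geq0}g^m(T)=K_\lambda\setminus\mathcal R_\lambda=A_\lambda .
\]
The isotopy $\theta_t=\psi_t\eta_t^{-1}$ is compactly supported in $\A\setminus(K\cup A_\lambda)$, and
\[
\theta_1(T)=\psi_1(Q)\setminus\eta_1^{-1}(\Int N)\subseteq g(Q)\setminus g(N)\subseteq g(T).
\]
Lemma~\ref{lem:onepush}, applied in $\A\setminus K$, finishes the proof.
\end{proof}

\begin{corollary}\label{cor:shape}
Suppose that $K$ undergoes a Hopf bifurcation and let $0<\lambda\leq\lambda_0$.
\begin{itemize}
\item[(i)] The manifolds $\A$ and $\A\setminus K$ are finitely dominated, and the inclusions $K\subseteq\A$ and $A_\lambda\subseteq\A\setminus K$ are shape equivalences.
\item[(ii)] The shape of $A_\lambda$ depends only on the germ of $M$ along $K$. It does not depend on $\lambda$ or on the family that produces the bifurcation.
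\item[(iii)] If $K$ is a topological spine of a neighbourhood $P'$, then $A_\lambda$ has the shape of $\fr(P')$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:regular} and Proposition~\ref{prop:deform}(ii). By Proposition~\ref{prop:deform}(iii), the homotopy type of $\A\setminus K$ is determined by the system of deleted neighbourhoods of $K$ in $M$. This gives (ii). In the situation of (iii) that system has the cofinal subsystem $\fr(P')\times(j,+\infty)$, so $\A\setminus K\simeq\fr(P')$.
\end{proof}

Shape equivalences induce isomorphisms in \v Cech cohomology, so (i) contains Theorems~5.2 and~5.3 of \cite{BSG}, now without assuming that $M$ is smooth or triangulable. Part (iii) removes the concentric rigidity hypothesis from the main theorem of \cite{BS}. For example, a closed smooth submanifold, of any dimension and codimension, always expels attractors with the shape of its normal sphere bundle.

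\section{The obstruction to being a topological spine}\label{sec:obstruction}

By a \emph{manifold neighbourhood} of $K$ we mean a compact $n$-submanifold $B\subseteq M$, with bicollared and possibly empty boundary, such that $K\subseteq\Int B$. By topological transversality \cite{KS,FQ} there are arbitrarily small ones. A space has \emph{finite homotopy type} if it is homotopy equivalent to a finite complex.

\begin{lemma}\label{lem:finite}
If $K$ is a topological spine, then $B\setminus K$ has finite homotopy type for every manifold neighbourhood $B$ of $K$.
\end{lemma}

\begin{proof}
Let $K$ be a spine of $P$ and identify $P\setminus K$ with $\fr(P)\times[0,+\infty)$. The open sets $O_j=K\cup\big(\fr(P)\times(j,+\infty)\big)$ form a neighbourhood basis of $K$. Choose $j\geq 1$ with $\overline O_j\subseteq\Int B$. Sliding along the second factor deformation retracts $B\setminus K$ onto the compact set $B\setminus O_j$. The latter is a retract of an ANR, hence an ANR, and compact ANRs have finite homotopy type by West's theorem \cite{We}.
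\end{proof}

Bifurcating compacta satisfy a slightly weaker condition.

\begin{proposition}\label{prop:tame}
Suppose that $K$ undergoes a Hopf bifurcation, and let $B\subseteq\mathcal A$ be a manifold neighbourhood of $K$. Then $B\setminus K$ is finitely dominated. Its ends correspond bijectively to the finitely many components $W_1,\ldots,W_k$ of $\A\setminus K$. The fundamental group at the $i$th end is stable, and inclusion maps it isomorphically onto $\pi_1(W_i)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:regular} and Proposition~\ref{prop:deform}(i), there is a deformation $d_t$ of $\A\setminus K$ into a compact set, through injective maps that fix $A_\lambda$ pointwise. Since $\fr(K_\lambda)\subseteq A_\lambda$, it restricts to a deformation of $K_\lambda\setminus K$ into a compact subset of itself which is stationary on $\fr(K_\lambda)$. Choose $m$ with $f^m(K_\lambda)\subseteq\Int B$. Conjugating by $f^m$ and extending by the identity, we deform $B\setminus K$ into a compact subset.

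The manifold $\A\setminus K$ has finitely many components because it is finitely dominated. The remaining assertions follow by applying $\pi_0$ and $\pi_1$ to Proposition~\ref{prop:deform}(iii). Base points cause no difficulty, since the homotopies used there are stationary near $K$.
\end{proof}

A finitely dominated space has a Wall finiteness obstruction, which vanishes exactly when the space has finite homotopy type (see \cite{FR}). For $K$ as in the proposition we let
\[
\sigma(K)\in\bigoplus_{i=1}^k\widetilde K_0\big(\Z[\pi_1(W_i)]\big)
\]
be the image of the finiteness obstruction of $B\setminus K$. By the sum theorem it does not depend on $B$. Its components are Siebenmann's obstructions for the ends of $B\setminus K$, so it depends only on the germ of $M$ along $K$.

\begin{theorem}\label{thm:spines}
Let $K$ be a compactum in an $n$-manifold $M$ without boundary, orientable or not.
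\begin{itemize}
\item[(i)] If $n=3$, then $K$ is a topological spine if and only if it admits a Hopf bifurcation.
\item[(ii)] If $n\geq6$, then $K$ is a topological spine if and only if it admits a Hopf bifurcation and $\sigma(K)=0$.
\end{itemize}
\end{theorem}

We use the following collaring theorem. For $n\geq6$ it is due to Siebenmann \cite{Si1}, and it holds for topological manifolds by \cite{KS}. For $n=3$ it is a theorem of Tucker \cite{Tu}, in the form that it takes given the Poincar\'e conjecture. See \cite[Sections~1 and~2]{GG} for both.

\begin{theorem}[Siebenmann, Tucker]\label{thm:collar}
Let $V$ be an $n$-manifold with compact boundary. Suppose that $V$ has arbitrarily small closed neighbourhoods of infinity that are finitely dominated submanifolds with bicollared boundary. Suppose also that either $n=3$, or else $n\geq6$ and every end has stable fundamental group and vanishing Siebenmann obstruction. Then $V$ has a closed neighbourhood of infinity homeomorphic to $F\times[0,+\infty)$, with $F$ a closed manifold.
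\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:spines}]
A spine undergoes a Hopf bifurcation for a family of injective semiflows \cite[Corollary~6.4]{BSG}, and hence for their time-one maps. It has $\sigma(K)=0$ by Lemma~\ref{lem:finite}. For the converses, Proposition~\ref{prop:tame} shows that Theorem~\ref{thm:collar} applies to $V=B\setminus K$. Then $K$ is a spine of $K\cup\big(F\times[1,+\infty)\big)$.
\end{proof}

In particular, question (2) has an affirmative answer for $n\geq 6$ whenever the groups $\widetilde K_0(\Z[\pi_1(W_i)])$ vanish, for instance if the $\pi_1(W_i)$ are free or free abelian. It also has an affirmative answer after one stabilization.

\begin{corollary}
If $n\geq5$ and $K$ admits a Hopf bifurcation in $M$, then $K\times\Sph^1$ is a topological spine in $M\times\Sph^1$.
\end{corollary}

\begin{proof}
The compactum $K\times\Sph^1$ undergoes a Hopf bifurcation for $f_\lambda\times{\rm id}$. The product of a finitely dominated space with a circle has finite homotopy type (Mather's theorem, see \cite{FR}). So $\sigma(K\times\Sph^1)=0$.
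\end{proof}

\section{Compacta that undergo Hopf bifurcations but are not spines}\label{sec:example}

We now show that the dynamics does not force the obstruction to vanish.

\begin{theorem}\label{thm:example}
Let $M$ be any manifold without boundary of dimension $n\geq5$. There is a compactum $K\subseteq M$ that is not a topological spine but undergoes a generalized Hopf bifurcation for a family of homeomorphisms $f_\lambda$ of $M$. Each $f_\lambda$ fixes $K$ pointwise and is the identity outside a fixed ball.
\end{theorem}

Tame ends without collars, and their relation with the Whitehead group of $\pi\times\Z$, are classical \cite{Si1,HR,FR}. Our problem is to place such an end around a compactum so that homeomorphisms that push towards it, or away from it, extend continuously over the compactum. We shall build a periodic manifold which is a union of two overlapping products $Y_i\times\R$. The two product structures do not match, and this prevents a collar. Nevertheless a long translation in one of them, followed by a long translation in the other, moves every point upwards. These translations are not small, so we embed the manifold in $\Sph^n$ in such a way that its upper end converges to a single point.

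We begin with the algebra. Let $C_p$ be the cyclic group of odd prime order $p$ and let $\Lambda=\Z[\zeta_p]$, a quotient of $\Z[C_p]$. Since $\Lambda$ is a Dedekind domain, every finitely generated $\Lambda$-module has a class in $\widetilde K_0(\Lambda)=\Cl(\Lambda)$, and this class is additive on exact sequences. For a chain complex $G$ whose total homology is finitely generated over $\Lambda$ we put
\[
\chi(G)=\sum_i(-1)^i[H_i(G)]\in\Cl(\Lambda).
\]
This vanishes for finite complexes of finitely generated free $\Lambda$-modules. The Bass--Heller--Swan homomorphism $\partial:K_1(\Lambda[t,t^{-1}])\longrightarrow\Cl(\Lambda)$ sends an invertible $m\times m$ matrix $\mu$ to the class of the cokernel of $t^j\mu:\Lambda[t]^m\longrightarrow\Lambda[t]^m$, for $j$ large. It kills the units $\pm\zeta_p^it^j$, so it induces a homomorphism $\partial:\Wh(C_p\times\Z)\longrightarrow\Cl(\Lambda)$.

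We need one standard property of $\partial$. Let $G$ be a finite based free $\Lambda[t]$-complex such that $G[t^{-1}]$ is acyclic. Then $H_*(G)$ is finitely generated over $\Lambda$ and
\begin{equation}\label{eq:BHS}
\chi(G)=\pm\,\partial\tau\big(G[t^{-1}]\big),
\end{equation}
where $\tau(\cdot)$ denotes torsion. Indeed, after adding elementary complexes ${\rm id}:\Lambda[t]\longrightarrow\Lambda[t]$ to $G$, there is an isomorphism $\phi:G_0[t^{-1}]\longrightarrow G[t^{-1}]$ with $G_0$ a sum of elementary complexes. Multiplying by a power of $t$ we may assume that $\phi(G_0)\subseteq G$. Then $G$ has the homology of $G/\phi(G_0)$, so $\chi(G)=\sum(-1)^i\partial[\phi_i]$, while $\sum(-1)^i[\phi_i]$ is the torsion up to sign.

A bar will denote the usual involution of the Whitehead group, given by conjugate transposition, and also the action of complex conjugation on ideal classes.

\begin{lemma}\label{lem:torsion}
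Let $p=23$ if $n$ is even and $p=229$ if $n$ is odd. There is $\tau\in\Wh(C_p\times\Z)$ such that $\partial\big((-1)^n\bar\tau-\tau\big)\neq0$.
\end{lemma}

\begin{proof}
The quadratic subfield $k$ of $\Q(\zeta_p)$ is $\Q(\sqrt{-23})$ or $\Q(\sqrt{229})$ respectively. In both cases $\Cl(k)\cong\Z/3$, and complex conjugation acts on it as multiplication by $(-1)^{n+1}$. Since $p$ is totally ramified, the norm $\nu:\Cl(\Lambda)\longrightarrow\Cl(k)$ is onto \cite[Theorem~10.1]{Wa}. Choose $x$ with $\nu(x)\neq0$. By Rim's theorem, $\widetilde K_0(\Z[C_p])\longrightarrow\Cl(\Lambda)$ is an isomorphism \cite[\S3]{Mi2}. So there is an idempotent matrix $e$ over $\Z[C_p]$ whose image, over $\Lambda$, has class $x$.

Let $\tau$ be the class of $te+1-e$, whose inverse is $t^{-1}e+1-e$. The cokernel of $te+1-e$ over $\Lambda[t]$ is the image of $e$ over $\Lambda$, so $\partial\tau=x$. The class $\bar\tau$ is represented by $t^{-1}e^*+1-e^*$, where $e^*$ is the conjugate transpose of $e$. The image of $e^*$ is the conjugate of the dual of the image of $e$, and has class $-\bar x$. Hence $\partial\bar\tau=\bar x$. Finally, $\nu\big((-1)^n\bar x-x\big)=-2\nu(x)\neq0$.
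\end{proof}

We also recall three facts about smooth $h$-cobordisms on a compact connected orientable $n$-manifold $H$, with $n\geq5$ \cite[\S\S10--11]{Mi1}. Our $h$-cobordisms always come with a product structure over $\partial H$.
\begin{itemize}
\item[(H1)] Every element of $\Wh(\pi_1(H))$ is the torsion of an $h$-cobordism on $H$.
\item[(H2)] If the torsion is zero, the product structure extends over $H$.
\item[(H3)] If the torsion is $\tau$, the torsion relative to the other end is $(-1)^n\bar\tau$.
\end{itemize}
Moreover, torsions add when $h$-cobordisms are glued side by side.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We work in $\Sph^n$ until the last step. Take $p$ and $\tau$ from Lemma~\ref{lem:torsion}.
\smallskip

\emph{Step 1: a manifold with two product structures.} Let $F$ be the lens space $L(p,1)$ with an open ball removed. Since $p$ is odd, $F$ embeds smoothly in $\Sph^4$ by a theorem of Zeeman \cite{Ze}. Hence $Y=F\times D^{n-4}$, with its corners rounded, embeds in $\Sph^{n-1}$ with codimension zero. Its boundary $\Sigma$ is connected and contains a copy of $F$. This gives homomorphisms $C_p\longrightarrow\pi_1(\Sigma)\longrightarrow\pi_1(Y)=C_p$ whose composition is the identity. We use the first of them to regard $\tau$ as an element of $\Wh(\pi_1(\Sigma)\times\Z)$.

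Choose a collar $\Sigma\times[0,4]\subseteq Y$ with $\Sigma\times\{0\}=\partial Y$. By (H1) there are $h$-cobordisms on the three $n$-manifolds
\[
\Sigma\times[1,2]\times\Sph^1,\qquad \Sigma\times[2,3]\times\Sph^1,\qquad \Sigma\times[3,4]\times\Sph^1
\]
with torsions $\tau$, $-\tau$ and $\tau$ respectively. Glue them to the product cobordism over the rest of $\Sph^{n-1}\times\Sph^1$. We obtain an $h$-cobordism $Z$ from $\Sph^{n-1}\times\Sph^1$ to a closed manifold $X$. Put
\[
Y_1=\Sigma\times[0,3],\qquad Y_2=Y\setminus\big(\Sigma\times[0,2)\big),
\]
and let $E$, $E_1$, $E_2\subseteq X$ be the upper ends of the parts of $Z$ that lie over $Y\times\Sph^1$, $Y_1\times\Sph^1$ and $Y_2\times\Sph^1$. The interiors of $E_1$ and $E_2$ relative to $E$ cover $E$. Since $Z$ is a product over $\Sigma\times[0,1]\times\Sph^1$, we may regard this set as a collar of $\partial E$ in $E$. It lies in $E_1$ and misses $E_2$.

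Over $\Sigma\times[1,3]\times\Sph^1$ and over $\Sigma\times[2,4]\times\Sph^1$ the torsions cancel. The torsion of $Z$ itself lies in $\Wh(\Z)=0$. So (H2) provides diffeomorphisms
\[
E_1\cong Y_1\times\Sph^1,\qquad E_2\cong Y_2\times\Sph^1,\qquad X\cong\Sph^{n-1}\times\Sph^1,
\]
the first of which is the identity on the collar. Let a tilde denote the infinite cyclic covers induced by that of $Z$, with covering translation $t$. The three diffeomorphisms come from product structures inside $Z$, so they lift to equivariant diffeomorphisms
\[
\widetilde E_1\cong Y_1\times\R,\qquad\widetilde E_2\cong Y_2\times\R,\qquad\widetilde X\cong\Sph^{n-1}\times\R .
\]
Write $s_i:\widetilde E_i\longrightarrow\R$ for the second coordinate on $\widetilde E_i$. Choose a smooth function $u:\widetilde X\longrightarrow\R$ with $u\circ t=u+1$ that equals $s_1$ on the collar $\Sigma\times[0,1]\times\R$. After adding the same constant to $u$ and $s_1$, we may assume that $0$ is a regular value of $u$. By periodicity there is $c>0$ such that
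\begin{equation}\label{eq:bounded}
|u-s_i|\leq c\quad\text{on }\widetilde E_i,\qquad i=1,2 .
\end{equation}

Identify $\Sph^n$ with the end compactification $\widetilde X\cup\{\pm\infty\}$, where $u$ tends to $\pm\infty$ at the two added points. Let $\Omega=\widetilde E\cap u^{-1}([0,+\infty))$ and define
\[
K=\Sph^n\setminus\Int\Omega .
\]
The closure of $\Omega$ in $\Sph^n$ is $\Omega\cup\{+\infty\}$.
\smallskip

\emph{Step 2: $K$ is not a topological spine.} The part of $Z$ over $Y\times\Sph^1$ has torsion $\tau-\tau+\tau=\tau\in\Wh(C_p\times\Z)$. Including $E$ in it and then retracting onto its base gives a homotopy equivalence $\varphi:E\longrightarrow Y\times\Sph^1$. By (H3) its torsion is $(-1)^n\bar\tau-\tau$.

Triangulate $E$ so that the image of $\widetilde E\cap u^{-1}(0)$ is a subcomplex, and take cellular chains with local coefficients in $\Lambda$. Then
\[
G'=C_*(\Omega;\Lambda)\qquad\text{and}\qquad G''=C_*\big(Y\times[0,+\infty);\Lambda\big)
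\]
are finite based free $\Lambda[t]$-complexes. Inverting $t$ turns them into the based chain complexes of $E$ and $Y\times\Sph^1$ with coefficients in $\Lambda[t,t^{-1}]$. For large $j$ the chain equivalence $t^j\varphi_*$ sends $G'$ into $G''$. Let $G$ be the mapping cone of this map $G'\longrightarrow G''$. By \eqref{eq:BHS} and Lemma~\ref{lem:torsion}, $\chi(G)\neq0$. On the other hand $\chi(G'')=0$, since $Y\times[0,+\infty)$ is homotopy equivalent to the finite complex $Y$. The exact sequence of the mapping cone gives $\chi(G')=-\chi(G)\neq0$.

Thus $\Omega$ does not have finite homotopy type, and neither does $\Sph^n\setminus K=\Int\Omega$. By Lemma~\ref{lem:finite}, with $B=\Sph^n$, the compactum $K$ is not a spine.
\smallskip

\emph{Step 3: the homeomorphisms.} Straighten the corner of $\Omega$ and choose a closed collar $\partial\Omega\times[0,1]$ of its boundary which, on the set $\{u\geq a_0\}$ for some $a_0>0$, coincides with the collar $\Sigma\times[0,1]\times\R$. We take $a_0$ so large that some point $x_0\in\Omega$ outside the collar has $u(x_0)<a_0$. Let $r:\Omega\longrightarrow[0,1]$ be the collar coordinate, extended by $1$ outside the collar. Let $\beta_\lambda$ be the homeomorphism of $\Omega$ that acts on each collar line as the time-one map of
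\[
\dot r=r(1-r)(\lambda/2-r),
\]
and is the identity elsewhere. It fixes $\partial\Omega$ pointwise and preserves $u$ on $\{u\geq a_0\}$.

Next choose continuous functions $\rho_i:Y_i\longrightarrow[0,1]$ as follows, for a small $\varepsilon>0$. The function $\rho_1$ is the second coordinate on $\Sigma\times[0,1]$, equals $1$ on $\Sigma\times[1,3-\varepsilon]$, and vanishes on $\Sigma\times\{3\}$. The function $\rho_2$ vanishes on $\Sigma\times\{2\}$ and equals $1$ outside $\Sigma\times[2,2+\varepsilon)$. Regard $\rho_i$ as a function on $\widetilde E_i=Y_i\times\R$, and extend it by zero to $\widetilde E$. The relative interiors of $E_1$ and $E_2$ cover the compact set $E$, so for small $\varepsilon$,
\begin{equation}\label{eq:cover}
\max\{\rho_1,\rho_2\}=1\quad\text{on }\ \widetilde E\setminus\big(\Sigma\times[0,1)\times\R\big).
\end{equation}
Let $\kappa:\R\longrightarrow[0,1]$ be smooth, equal to $0$ for $s\leq a_0+c$ and to $1$ for large $s$, and put $b=4c+1$. Let $\alpha_{i,\lambda}$ act on each line $\{y\}\times\R\subseteq\widetilde E_i$ as the time-$b\rho_i(y)$ map of
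\[
\dot s=\kappa(s)\max\{-1,\,1-\lambda s\},
\]
and as the identity on the rest of $\widetilde E$. The right-hand side is Lipschitz in $s$, uniformly in $\lambda$, and has absolute value at most $1$. So the $\alpha_{i,\lambda}$ are homeomorphisms of $\widetilde E$ that depend continuously on $\lambda\in[0,1]$ and change $u$ by at most $b+2c$. By \eqref{eq:bounded} they are the identity on $\{u\leq a_0\}$. Hence they preserve $\Omega$ and the function $r$, and they fix $\partial\Omega$ pointwise. Define
\[
f_\lambda=\beta_\lambda\circ\alpha_{2,\lambda}\circ\alpha_{1,\lambda}\ \text{ on }\Omega,\qquad f_\lambda={\rm id}\ \text{ on }K .
\]
This is a bijection of $\Sph^n$. Away from the point $+\infty$ it is clearly continuous in $(x,\lambda)$. It is continuous at $+\infty$ as well, because it changes $u$ by a uniformly bounded amount. So $f_\lambda$ is a continuous family of homeomorphisms of $\Sph^n$.
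\smallskip

\emph{Step 4: $K$ undergoes a Hopf bifurcation.} Let $h$ be either $f_0$, or $f_\lambda^{-1}$ for some $\lambda>0$. We must show that $K$ is an attractor of $h$.
\smallskip

{\it Claim.} There are $0<\delta<1$ and $a>0$ such that, for $x\in\Int\Omega$,
\[
r(x)\leq\delta\ \Longrightarrow\ r(h(x))<r(x),\qquad\qquad u(x)\geq a\ \Longrightarrow\ u(h(x))>u(x).
\]

{\it Proof of claim.} Only the factor $\beta_\lambda^{\pm1}$ changes $r$. So the first implication holds with $\delta=1/2$ if $h=f_0$, and with $\delta=\lambda/4$ if $h=f_\lambda^{-1}$.

For large $s$, the equation defining $\alpha_{i,\lambda}$ is $\dot s=1$ if $\lambda=0$ and $\dot s=-1$ if $\lambda>0$. Therefore, where $u$ is large, $h$ is in both cases a composition of $\beta_\lambda^{\pm1}$ and the two translations
\[
\gamma_i(y,s)=\big(y,\,s+b\rho_i(y)\big)\quad\text{on }\widetilde E_i,\qquad i=1,2,
\]
in some order. If $0<r(x)<1$, then $x$ remains in the interior of the collar throughout. There $\beta_\lambda$ preserves $u$, the map $\gamma_2$ is the identity, and $\gamma_1$ strictly increases $u=s_1$.

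If $r(x)=1$, the factor $\beta_\lambda^{\pm1}$ acts trivially, so $h(x)=\gamma_j\gamma_i(x)$ with $\{i,j\}=\{1,2\}$. By \eqref{eq:bounded}, each translation decreases $u$ by at most $2c$, and increases it by at least $b-2c$ at points where the corresponding function $\rho$ equals $1$. If $\rho_i(x)\neq1$ then $\rho_i(\gamma_i(x))=\rho_i(x)\neq1$, and so $\rho_j(\gamma_i(x))=1$ by \eqref{eq:cover}. Hence one of the two translations gains at least $b-2c$, and $u(h(x))\geq u(x)+b-4c=u(x)+1$. This proves the claim.
\smallskip

Define $L=\min\{r/\delta,\ a/u\}$ on $\Int\Omega$ and $L=0$ on $K$. This function is continuous on $\Sph^n$, since $r\to0$ at $\partial\Omega$ and $a/u\to0$ at the point $+\infty$. It vanishes exactly on $K$. If $0<L(x)\leq1$, the claim applies to whichever of the two terms attains the minimum, and gives $L(h(x))<L(x)$. So $P=L^{-1}([0,1])$ is a compact neighbourhood of $K$ with $h(P)\subseteq\Int P$. The maximum of $L$ on the compact invariant set $\bigcap_{m\geq 0} h^m(P)$ must be zero, so this set is $K$. Thus $K$ is an attractor of $f_0$ and a repeller of $f_\lambda$ for every $\lambda>0$.
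\smallskip

\emph{Step 5: arbitrary $M$.} All the $f_\lambda$ are the identity on a small ball around $x_0$ that misses $K$. We may therefore identify $\Sph^n\setminus\{x_0\}$ with a chart of $M$ and extend the $f_\lambda$ by the identity. Being an attractor, a repeller or a spine depends only on an arbitrarily small neighbourhood of $K$. This finishes the proof.
\end{proof}

\begin{remark}
The compactum $K$ is a submanifold of codimension zero, with locally flat boundary, except at the single point $+\infty$. It is an attractor of a homeomorphism that is the identity on $K$. Since it is not a spine, it is not an attractor of any flow or injective semiflow \cite[Proposition~6.3]{BSG}.
\end{remark}

Theorem~\ref{thm:regular} and Proposition~\ref{prop:tame} hold in dimension four. However, the collaring theorem fails there \cite{KwS}, and the construction above does not apply because $\Sigma$ would be a surface. In higher dimensions, we do not know exactly which compacta with a nonzero obstruction admit a bifurcation. We therefore leave the following open.

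\begin{question}
In a $4$-manifold, is every compactum that admits a Hopf bifurcation a topological spine? In any dimension, does every compactum with an open regular neighbourhood admit a Hopf bifurcation?
\end{question}

\end{document}
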